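\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\rat}{\dashrightarrow}

\title[Unirational 3-fold conic bundles]{Unirational 3-fold conic bundles with discriminant of relative degree eight}
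\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Conic bundles over rational surfaces are among the oldest candidates for complex varieties that are rationally connected and not unirational. Iskovskikh conjectured that unirationality fails when the discriminant is general and large enough; see \cite{DJR} for recent evidence. In the opposite direction, let $\pi:T\to W$ be a standard conic bundle with discriminant $\Delta$, and let $\Lambda$ be a base point free pencil of rational curves on $W$. Mella \cite{Me} proved that $T$ is unirational if $\Lambda\cdot\Delta\leq 7$, under an auxiliary hypothesis that was removed by Koll\'ar and Mella \cite{KM}. Over $\P^2$ this covers discriminants of degree at most $8$, and singular ones of degree $9$. Beyond this range unirationality is known for special families, \cite{Ms} \cite{MM} \cite{CGM}.

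In this paper I show that in the next case, $\Lambda\cdot\Delta=8$, unirational conic bundles are dense in moduli. For a divisor class $D$ on $W$, let $\PP(W,D)$ be the space of pairs consisting of a smooth connected curve $\Delta\in|D|$ and a connected \'etale double cover of $\Delta$. It parametrizes the standard conic bundles with smooth connected discriminant in $|D|$, up to birational equivalence over $W$; see Definition~\ref{def:P}. Density refers to the Euclidean topology, unless otherwise stated.

\begin{thm}\label{thm:main}
Let $W$ be a smooth projective rational surface and $\Lambda$ a base point free pencil of rational curves on $W$. Consider the divisor classes $D$ with $\Lambda\cdot D=8$ and $\PP(W,D)\neq\emptyset$.
\begin{itemize}
\item[i)] For all but finitely many such $D$, the unirational conic bundles are dense in $\PP(W,D)$.
\item[ii)] If $W=\F_e$ there are no exceptions. More precisely, let $D\sim 8C_0+bF$, so that $\PP(\F_e,D)$ has pure dimension $9(b-4e)+8$. Then the unirational conic bundles are dense in every irreducible subvariety $S\subseteq\PP(\F_e,D)$ with
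$$\dim S\geq 11\left(\lceil b/2\rceil-2e\right)-4.$$
\end{itemize}
\end{thm}

The unirational members are detected by the following criterion, in which $\Delta$ may be singular or reducible.

\begin{thm}\label{thm:criterion}
Let $\pi:T\to W$ be a standard conic bundle with discriminant $\Delta$, and $\Lambda$ a base point free pencil of rational curves with $\Lambda\cdot\Delta=8$. Assume that $\pi$ acquires a rational section over a normal double cover $Z\to W$ whose branch curve agrees with $\Delta$ up to components of members of $\Lambda$. Then there is a dominant rational map $\P^3\rat T$ of degree at most $16$.
\end{thm}

Over the plane, both bounds of \cite{Me} go up by one on a dense set.

\begin{cor}\label{cor:plane}
Unirational 3-folds are dense among the standard conic bundles over $\P^2$ whose discriminant is
\begin{itemize}
\item[-] smooth of degree $9$,
\item[-] of degree $10$ with exactly one node.
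\end{itemize}
In the first case they are dense in every irreducible subvariety of dimension at least $26$ of the $54$-dimensional space $\PP(\P^2,\O(9))$.
\end{cor}

The closest earlier result is due to Casarotti, Gammelgaard and Massarenti \cite{CGM}. They divide conic bundle surfaces with eight singular fibers into four types. Over a $C_1$ field, such as $\C(t)$, they show that the unirational surfaces are Zariski dense in the parameter space of each type, and that the general surface of one of the three special types is unirational. For the generic type, of multidegree $(4,3,3,2,2,2)$, their surfaces have a rational bisection. Zariski density over $\C(t)$ does not imply density over $\C$ in a given family of 3-folds. Theorem~\ref{thm:main} gives the latter, for the generic type and every degree in $t$.

\begin{cor}\label{cor:forms}
Let $\E=\O(2,0)\oplus\O(1,0)^{\oplus2}$ on $\P^1\times\P^1$, and $m\geq1$. The quadratic forms that define a unirational 3-fold are dense in $H^0(\Sym^2\E\otimes\O(0,m))$.
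\end{cor}

The condition $\Lambda\cdot\Delta\leq7$ says that $4K_W+\Delta$ is negative on $\Lambda$. Theorem~\ref{thm:main} reaches the range where this divisor is effective and Sarkisov's rigidity theorem \cite{Sa} applies.

\begin{cor}\label{cor:rigid}
Let $b\geq\max\{8e,4e+8\}$. A dense subset of $\PP(\F_e,8C_0+bF)$ consists of unirational 3-folds that are not rational, and are not birational to any standard conic bundle having a pencil with $\Lambda\cdot\Delta\leq7$.
\end{cor}

One would like to know whether \emph{every} conic bundle with $\Lambda\cdot\Delta=8$ is unirational. I can neither prove nor disprove this, even for the very general member of the families above; see Remark~\ref{rem:limit}.

The proof has two steps. Under the hypothesis of Theorem~\ref{thm:criterion}, the surface over the generic member of $\Lambda$ carries a pencil of curves of genus one. An endomorphism of this pencil turns a conic into a rational multisection, as in \cite[Sections 4 and 5]{KM}. Next, the hypothesis holds as soon as a resolution of $Z$ has a Hodge class in a prescribed congruence class modulo $2$. I find such classes with Green's density argument for Noether--Lefschetz loci, \cite{CHM} \cite[II, Proposition 5.20]{Vo}. This use of it is modeled on the work of Hassett, Pirutka and Tschinkel \cite{HPT} on rational quadric surface bundles.

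Section~\ref{sec:not} fixes the notation. Sections~\ref{sec:cover} and~\ref{sec:hodge} carry out the two steps. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and its corollaries.

\section{Notation and conventions}\label{sec:not}

The ground field is $\C$, and $W$ is a smooth projective rational surface with tangent sheaf $\Theta_W$. On $\F_e$, I write $F$ for a fiber and $C_0$ for a section with $C_0^2=-e$.

\begin{definition}
A standard conic bundle is a flat morphism $\pi:T\to W$ from a smooth projective 3-fold, with $-K_T$ relatively ample and relative Picard number one. Its discriminant $\Delta$ is the curve of singular fibers.
\end{definition}

The following facts on Brauer groups can be found in \cite{CS} and \cite[Section 3]{Pr}. The generic fiber of $\pi$ is determined by its class $\alpha\in\Br(\C(W))[2]$. It has a point over an extension of $\C(W)$ exactly when the extension splits $\alpha$. The class $\alpha$ is ramified precisely along $\Delta$, and its residue is the double cover given by the components of the singular fibers. Since $\Br(W)=0$, a class is determined by its residues.

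Let $\Delta$ be smooth. A $2$-torsion class unramified outside $\Delta$ belongs to $\Br(W\setminus\Delta)$, so it lifts to $H^2(W\setminus\Delta,\Z/2)$ by the Kummer sequence. Its residue is the image of the lift under the Gysin residue map to $H^1(\Delta,\Z/2)$. If $\Delta$ is also connected, every nonzero $\eta\in H^1(\Delta,\Z/2)$ is the residue of a standard conic bundle $T(\Delta,\eta)$ with discriminant $\Delta$, \cite{AM} \cite[Proposition 3.10]{Pr}.

\begin{definition}\label{def:P}
Let $\PP(W,D)$ be the space of pairs $(\Delta,\eta)$, where $\Delta\in|D|$ is smooth and connected and $0\neq\eta\in H^1(\Delta,\Z/2)$. It is a finite \'etale cover of a Zariski open subset of $|D|$. A point $(\Delta,\eta)$ is called unirational if $T(\Delta,\eta)$ is unirational.
\end{definition}

\begin{definition}\label{def:complement}
Let $\Delta\subset W$ be a smooth connected curve. A \emph{complement} of $\Delta$ is an effective divisor $V$, possibly zero, such that
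\begin{itemize}
\item[-] $B:=\Delta+V$ is reduced with simple normal crossings,
\item[-] $B\sim 2L$ for some divisor $L$,
\item[-] no divisor $V'$ with $0<V'\leq V$ is divisible by $2$ in $\Pic W$.
\end{itemize}
Given a complement, I set $A:=\O_W(K_W+L)$.
\end{definition}

\begin{remark}\label{rem:dense}
A dominant morphism of irreducible varieties is open on a dense Zariski open subset. Hence the preimage of a dense set is dense.
\end{remark}

\section{From unirationality to double covers}\label{sec:cover}

Let $K=\C(t)$. By Tsen's theorem $\Br(K)=0$, so every smooth conic over $K$ is isomorphic to $\P^1_K$. I write $(f,g)$ for the class of the conic $X^2-fY^2=g$.

The first lemma rests on the classical reduction of divisors on a hyperelliptic curve. Its last case, with constant residues, is the one studied by Mestre \cite{Ms}.

\begin{lem}\label{lem:reduction}
Let $P\in K[x]$ be squarefree of degree $8$. Let $\alpha\in\Br(K(x))$ be the class of a conic. Assume that $\alpha$ is unramified on $\P^1_K$ away from the zeros of $P$, and is split by $K(x)(\sqrt P)$. Then one of the following holds.
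\begin{itemize}
\item[a)] The class $\alpha$ is split by $K(x)(\sqrt u)$, with $u\in K[x]$ squarefree of degree $1$ or $2$.
\item[b)] There are $u,v,w\in K[x]$ of degree at most $4$ such that $v^2-uw\in K^*P$ and $\alpha=(u,v^2-uw)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $K(x)(\sqrt P)$ splits $\alpha$, I can write $\alpha=(u,P)$ with $0\neq u\in K[x]$. Choose $u$ of minimal degree. It is then squarefree.

If an irreducible factor $p$ of $u$ does not divide $P$, the residue of $\alpha$ at $p$ is the class of $P$. Thus $P$ is a square modulo $p$. This also holds when $p$ divides $P$. By the Chinese remainder theorem there are $v,w\in K[x]$ with
$$v^2-P=uw,\qquad \deg v<\deg u.$$
The polynomial $uw$ is a nonzero norm from $K(x)(\sqrt P)$, so $\alpha=(w,P)$. If $\deg u\geq5$, then
$$\deg w\leq\max\{2\deg u-2,\,8\}-\deg u<\deg u,$$
against minimality. Therefore $\deg u\leq4$.

If $\deg u=4$, then $\deg w=4$ and b) holds. If $\deg u$ is $1$ or $2$, then a) holds.

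If $\deg u=3$, the residue of $\alpha$ at infinity is the class of the leading coefficient of $P$. This coefficient is therefore a square. Replacing $v$ by $v+cxu$, for a suitable $c\in K$, I obtain $\deg(v^2-P)\leq7$. The new $w$ has degree at most $4$, and b) holds.

If $u$ is constant, then $(u,c)=0$ for all $c\in K^*$, so I may assume that $P$ is monic. Take a monic quartic $v$ with $\deg(v^2-P)\leq3$, and put $w=(v^2-P)/u$. Again b) holds.
\end{proof}

\begin{pro}\label{pro:multisection}
Let $u,v,w\in K[x]$ have degree at most $4$, with $v^2-uw$ squarefree of degree $8$. Let $\Sigma$ be the surface over $K$ defined by
$$y^2=q(r,x):=u(x)r^2+2v(x)r+w(x).$$
There is a rational map $\sigma:\P^1_K\rat\Sigma$ such that $x\circ\sigma$ is nonconstant, of degree at most $16$.
\end{pro}

\begin{proof}
The polynomials $u,v,w$ have no common factor, and $v^2-uw$ is not a square. Hence $q$ is irreducible in $K[r,x]$. It has degree $4$ in $x$, so by Gauss' lemma it is a separable quartic over $K(r)$. Let $C$ be the smooth projective curve of genus one over $K(r)$ defined by $y^2=q$. Let $H$ be the class of a fiber of $x:C\to\P^1$, and $\iota$ the covering involution.

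Define a morphism $\mu:C\to C$ over $K(r)$ by
$$3Q+\mu(Q)\sim 2H.$$
Geometrically $\mu$ is multiplication by $-3$ followed by a translation. Thus it is \'etale of degree $9$. Since $\iota(Q)\sim H-Q$, it commutes with $\iota$. Therefore $x\circ\mu=\phi\circ x$ for some $\phi\in K(r)(x)$.

I claim that $\phi\notin K(x)$. As $\mu$ is \'etale, every branch point of $\phi$ is a root of $q$. Conversely, a fixed point of $\iota$ has nine preimages under $\mu$, and at most four of them are fixed by $\iota$. The others lie over ramification points of $\phi$. So the branch points of $\phi$ are exactly the four roots of $q$. If $\phi\in K(x)$, these roots are algebraic over $K$, and $q=c(r)q_0(x)$ with $q_0\in K[x]$. Then $v^2-uw$ is a constant multiple of $q_0^2$, a contradiction.

To bound the degree I use the osculating parabola, as in \cite[Section 4]{KM}. Write $q(r,x+z)=\sum_{i=0}^4a_iz^i$ and $d=4a_0a_2-a_1^2$. The parabola
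$$z\longmapsto\Bigl(x+z,\ y\Bigl(1+\frac{a_1}{2a_0}z+\frac{d}{8a_0^2}z^2\Bigr)\Bigr)$$
cuts on $C$ a member of $|2H|$ containing the point $Q=(x,y)$ three times. Solving for the fourth point gives
$$\phi=x+\frac{8a_0\,(a_1d-8a_0^2a_3)}{64a_0^3a_4-d^2}.$$
Each $a_i$ has degree at most $2$ in $r$. Hence $\phi$ has degree at most $8$ in $r$.

Now regard $\mu$ as a rational self-map of $\Sigma$ over $K$. For all but finitely many $x_0\in K$ the conic $\Sigma_0=\{x=x_0\}$ is smooth, $\mu$ is defined at its generic point, and $\phi(r,x_0)$ is nonconstant. The last assertion follows from the claim. The conic $\Sigma_0$ is rational over $K$, and $r$ has degree $2$ on it. So $\sigma=\mu_{|\Sigma_0}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The generic member of $\Lambda$ is $\P^1_K$. Write $\C(W)=K(x)$, choosing $x$ so that the point at infinity is not on $\Delta$. Then $\C(Z)=K(x)(\sqrt P)$, where $P$ is a squarefree polynomial of degree $8$ defining $\Delta$ on $\P^1_K$. Lemma~\ref{lem:reduction} applies to the class $\alpha$ of $\pi$.

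In case a) the field $K(x)(\sqrt u)$ is the function field of a smooth conic over $K$, so it is rational over $K$. In case b) the identity
$$uq=(ur+v)^2-(v^2-uw)$$
shows that the conic $y^2=q$ over $K(x)$ has class $\alpha$, and Proposition~\ref{pro:multisection} applies.

In both cases $\alpha$ is split by an extension $K(z)\supset K(x)$ of degree at most $16$. Over $K(z)$ the generic fiber of $\pi$ becomes a projective line. Its function field is then purely transcendental over $\C$, and has degree at most $16$ over $\C(T)$.
\end{proof}

\section{From double covers to Hodge classes}\label{sec:hodge}

Fix a point $0=(\Delta,\eta)\in\PP(W,D)$ and a complement $V$ of $\Delta$, with $B,L,A$ as in Definition~\ref{def:complement}. The pencil plays no role in this section.

\begin{construction}\label{con:X}
Let $W'\to W$ be the blow up of the nodes of $B$. The strict transform $B'$ of $B$ is smooth and divisible by $2$. Let $X\to W'$ be the double cover branched along $B'$, and $\rho:X\to W$ the composition. Then $X$ is the minimal resolution of the double cover of $W$ branched along $B$, whose singularities are ordinary double points. In particular
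$$R\rho_*\O_X=\O_W\oplus\O_W(-L),\qquad H^{2,0}(X)=H^0(W,A).$$

Let $S$ be a small ball centered at $0$ in a locally closed complex submanifold of $\PP(W,D)$. Write $(\Delta_s,\eta_s)$ for its points, and $\alpha_s$ for the corresponding Brauer classes. The curves $\Delta_s+V$ form a relative simple normal crossings divisor over $S$. The construction therefore gives a smooth family of projective surfaces $\rho_s:X_s\to W$. The pairs $(W,\Delta_s)$ and $(X_s,\rho_s^{-1}(\Delta_s))$ form topologically trivial families. I identify the cohomology groups of their members by parallel transport. This is compatible with pull back, restriction and residue.
\end{construction}

The next lemma is a variant of one of Beauville \cite{Be}.

\begin{lem}\label{lem:lift}
The map $H^2(X,\Z)\to H^2(X,\Z/2)$ is surjective.
\end{lem}

\begin{proof}
Let $U=W'\setminus B'$. By the Gysin sequence, $H^1(U,\Z/2)$ is the group of subdivisors of $B'$ that are divisible by $2$ in $\Pic W'$. Given such a subdivisor, either it or its difference with $B'$ omits $\Delta$. Pushing forward to $W$ and using Definition~\ref{def:complement}, I find that the subdivisor is $0$ or $B'$. Thus $H^1(U,\Z/2)=\Z/2$, and every finite $2$-group that is a quotient of $\pi_1(U)$ is cyclic.

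A connected \'etale double cover of $X$ would give a connected cover of $U$ of degree $4$ whose monodromy group is a $2$-group, hence $\Z/4$. A small loop around $\Delta$ acts nontrivially on the sheets of $X$, so it would generate this group. The ramification index over $\Delta$ would then be $4$ instead of $2$.

Therefore $H^1(X,\Z/2)=0$. It follows that $H^3(X,\Z)\cong H_1(X,\Z)$ has no $2$-torsion, and the Bockstein sequence gives the claim.
\end{proof}

Brauer classes on double planes arising from the branch curve are studied in \cite{vG} and \cite{IOOV}. I need to follow such a class in a family.

\begin{pro}\label{pro:class}
There is a class $\beta\in H^2(X,\Z)$ with the following property. If $s\in S$ and some element of $\beta+2H^2(X,\Z)$ has type $(1,1)$ on $X_s$, then $\C(X_s)$ splits $\alpha_s$.
\end{pro}

\begin{proof}
Lift $\alpha_0$ to $\xi\in H^2(W\setminus\Delta,\Z/2)$. Its parallel transport $\xi_s$ has residue $\eta_s$. Hence the image of $\xi_s$ in $\Br(\C(W))$ is $\alpha_s$.

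Write $\rho^{-1}(\Delta)=R\cup E$. Here $R\cong\Delta$ is the ramification curve over $\Delta$, and $E$ is the disjoint union of the smooth rational curves over $\Delta\cap V$. Consider the Gysin sequences, with coefficients in $\Z/2$,
\begin{gather*}
H^2(X\setminus E)\to H^2(X\setminus(R\cup E))\to H^1(R\setminus E),\\
H^2(X)\to H^2(X\setminus E)\to H^1(E)=0.
\end{gather*}
The ramification index of $\rho$ along $R$ is $2$, so the residue of $\rho^*\xi$ on $R\setminus E$ is $2\eta=0$. Thus $\rho^*\xi$ extends to $X$. By Lemma~\ref{lem:lift} the extension lifts to a class $\beta\in H^2(X,\Z)$.

For every $s$, the reduction of $\beta$ modulo $2$ restricts to $\rho_s^*\xi_s$. Its image in $\Br(\C(X_s))$ is therefore the pull back of $\alpha_s$. Under the hypothesis of the statement, the Lefschetz theorem on $(1,1)$-classes shows that this reduction is the class of a line bundle on $X_s$. By the Kummer sequence its image in the Brauer group is zero.
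\end{proof}

Since $\PP(W,D)\to|D|$ is \'etale, the tangent space $T_0S$ is a subspace of $H^0(\Delta,N)$, where $N$ is the normal bundle of $\Delta$. For $\theta\in T_0S$ let
$$\overline\nabla_\theta:H^{2,0}(X)\to H^{1,1}(X)$$
be the map induced by the Gauss--Manin connection.

\begin{lem}\label{lem:rank}
Assume that $H^0(W,A(-\Delta))=0$. For every nonzero $\omega\in H^{2,0}(X)$, the kernel of the map $\theta\mapsto\overline\nabla_\theta\,\omega$ has dimension at most $h^0(\Theta_W(-\log V)\otimes A)$.
\end{lem}

\begin{proof}
The Kodaira--Spencer class $\kappa(\theta)\in H^1(\Theta_W(-\log B))$ of the pair $(W,B)$ is the coboundary of $\theta$ in the exact sequence
\begin{equation}\label{eq:log}
0\to\Theta_W(-\log B)\to\Theta_W(-\log V)\to N\to0.
\end{equation}
Let $\Gamma=\rho^{-1}(B)_{\rm red}$. In suitable local coordinates $\rho$ is a monomial map, and the same is true in the family. Hence
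$$\rho^*\Omega^1_W(\log B)=\Omega^1_X(\log\Gamma),$$
and logarithmic vector fields on $W\times S$ lift uniquely to the total space of the $X_s$. It follows that the Kodaira--Spencer class of $X$ is the image of $\rho^*\kappa(\theta)$ in $H^1(X,\Theta_X)$. By Griffiths' theorem \cite[I, Section 10.2]{Vo}, $\overline\nabla_\theta\,\omega$ is, up to sign, the contraction of this class with $\omega$.

Assume that $\overline\nabla_\theta\,\omega=0$. Then the contraction of $\rho^*\kappa(\theta)$ with $\omega$ vanishes in
$$H^1(X,\Omega^1_X(\log\Gamma))=H^1(\Omega^1_W(\log B))\oplus H^1(\Omega^1_W(\log B)(-L)).$$
The form $\omega$ is anti-invariant under the covering involution, so this contraction lies in the second summand. The bundle $\Omega^1_W(\log B)$ has rank $2$ and determinant $K_W+2L$. Therefore contraction gives an isomorphism
$$\Theta_W(-\log B)\otimes A\cong\Omega^1_W(\log B)(-L).$$
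Viewing $\omega$ as a section of $A$, I conclude that $\omega\cdot\kappa(\theta)=0$ in $H^1(\Theta_W(-\log B)\otimes A)$.

Tensor (\ref{eq:log}) with $A$. The class $\omega\cdot\kappa(\theta)$ is the coboundary of $\omega_{|\Delta}\cdot\theta\in H^0(N\otimes A)$. So $\omega_{|\Delta}\cdot\theta$ belongs to the image of $H^0(\Theta_W(-\log V)\otimes A)$. By hypothesis $\omega_{|\Delta}\neq0$, and $\Delta$ is irreducible. Thus multiplication by $\omega_{|\Delta}$ is injective, and the bound follows.
\end{proof}

\begin{pro}\label{pro:density}
Assume that $H^0(W,A(-\Delta))=0$ and
\begin{equation}\label{eq:bound}
\dim S\geq h^0(A)+h^0(\Theta_W(-\log V)\otimes A).
\end{equation}
Then every neighborhood of $0$ in $S$ contains a point $s$ such that $\C(X_s)$ splits $\alpha_s$.
\end{pro}

\begin{proof}
Let $p=h^0(A)=h^{2,0}(X)$. If $p=0$, Proposition~\ref{pro:class} applies to every $s$. Assume that $p>0$, and consider the closed algebraic set
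$$I=\{([\omega],\lambda)\ :\ \lambda\cdot\overline\nabla_\theta\,\omega=0\ \text{ for all }\theta\in T_0S\}\subset\P(H^{2,0})\times H^{1,1}.$$
The intersection form is nondegenerate on $H^{1,1}$. By Lemma~\ref{lem:rank} and (\ref{eq:bound}), each fiber of $I\to\P(H^{2,0})$ has codimension at least $p$ in $H^{1,1}$. Hence
$$\dim I\leq(p-1)+(h^{1,1}-p)<h^{1,1}.$$
Real classes are Zariski dense in $H^{1,1}$. So there is a real $(1,1)$-class $\lambda$ outside the image of $I$.

Let $\omega_1(s),\ldots,\omega_p(s)$ be a holomorphic frame of $H^{2,0}(X_s)$, and define
$$\Phi:S\times H^2(X,\R)\to\C^p,\qquad \Phi(s,\gamma)=\bigl(\gamma\cdot\omega_i(s)\bigr)_{i=1}^p.$$
A real class $\gamma$ has type $(1,1)$ on $X_s$ exactly when $\Phi(s,\gamma)=0$. In particular $\Phi(0,\lambda)=0$. The derivative of $\Phi(\,\cdot\,,\lambda)$ at $0$ is
$$\theta\longmapsto\bigl(\lambda\cdot\overline\nabla_\theta\,\omega_i(0)\bigr)_{i=1}^p.$$
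It is surjective by the choice of $\lambda$.

Let $S'$ be a neighborhood of $0$. By the implicit function theorem there is an open neighborhood $G$ of $\lambda$ in $H^2(X,\R)$ such that each $\gamma\in G$ has type $(1,1)$ at some point of $S'$. The same holds on the open cone $\R_{>0}G$. This cone contains arbitrarily large balls, so it meets the image of $\beta+2H^2(X,\Z)$. Proposition~\ref{pro:class} concludes the proof.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to choose complements supported on members of the pencil and to check (\ref{eq:bound}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f:W\to\P^1$ be the morphism given by $\Lambda$, and $F$ a general fiber. Suppose that $V$ is a complement supported on fibers. Then $L\cdot F=4$ and $A_{|F}=\O(2)$, so $H^0(A(-\Delta))=0$. Moreover every point produced by Proposition~\ref{pro:density} is unirational, by Theorem~\ref{thm:criterion}.

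I begin with ii). Since $|D|$ contains an irreducible curve, $b\geq\max\{1,8e\}$. Put $n=\lceil b/2\rceil$ and $k=n-2e\geq1$. Let $(\Delta,\eta)$ be any smooth point of $S$. Take $V=0$ if $b$ is even, and let $V$ be a fiber transverse to $\Delta$ if $b$ is odd. This is a complement, with
$$L\sim4C_0+nF,\qquad A=\O(2C_0+(n-e-2)F).$$
For $a\geq0$ one has $h^0(aC_0+cF)=\sum_{i=0}^a\max\{0,c-ie+1\}$. Since $n\geq4e$ and $n\geq3e+1$, this gives
$$h^0(A)=3k-3,\qquad h^0(A(2F))=3k+3,\qquad h^0(A(2C_0+eF))\leq5k-4.$$
The sheaf $\Theta_W(-\log V)$ is contained in $\Theta_W$, which fits in the sequence
$$0\to\O(2C_0+eF)\to\Theta_W\to\O(2F)\to0.$$
Thus the right hand side of (\ref{eq:bound}) is at most $11k-4$. By Proposition~\ref{pro:density}, every smooth point of $S$ is a limit of unirational points of $S$. Finally
$$\dim|D|=9(b-4e)+8\geq18k-1>11k-4.$$
Hence the conclusion applies to every component of $\PP(\F_e,D)$.

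Now I prove i). If $|D|$ contains an irreducible curve, then $0\leq D\cdot E\leq8$ for every component $E$ of a fiber. These intersection numbers determine $D$ modulo $\Z F$. So $D\sim D_0+2jF$, with $j\in\Z$ and $D_0$ in a finite set of $f$-nef classes. The system $|D|$ is empty for $j\ll0$. It is therefore enough to fix $D_0$ and treat $j\gg0$.

The group $\Pic W$ is generated by a section and the components of the fibers. As $D_0\cdot F$ is even, there is a reduced divisor $V$ supported on fibers with $D_0+V\sim2L_0$. Choose $V$ with the least number of components. Then no nonzero subdivisor of $V$ is divisible by $2$. Being supported on fibers of a ruling, $V$ has simple normal crossings.

Since $R^1f_*\O_W=0$ and the fibers are curves, every $f$-nef line bundle is $f$-generated, \cite[Theorem 12.1]{Li}. Hence $|D|$ is base point free for $j\gg0$. By Bertini's theorem $V$ is a complement of the general $\Delta\in|D|$, with $L\sim L_0+jF$.

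For a vector bundle $\mathcal G$ on $W$ one has $h^0(\mathcal G(jF))=h^0(\mathcal G_{|F})\,j+O(1)$ as $j\to\infty$. The restriction of $\Theta_W(-\log V)\otimes A$ to $F$ is $\O(4)\oplus\O(2)$. Therefore
\begin{gather*}
\dim|D|=18j+O(1),\qquad h^0(A)=3j+O(1),\\
h^0(\Theta_W(-\log V)\otimes A)=8j+O(1).
\end{gather*}
For $j\gg0$, inequality (\ref{eq:bound}) holds at the general point of each component of $\PP(W,D)$. Proposition~\ref{pro:density} gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
Let $S\subseteq\PP(\P^2,\O(9))$ be irreducible of dimension at least $26$, and let $(\Delta,\eta)$ be a smooth point of $S$. A line $V$ transverse to $\Delta$ is a complement. Here $A=\O(2)$ and $\Theta_{\P^2}(-\log V)\cong\O(1)^{\oplus2}$. The right hand side of (\ref{eq:bound}) is $6+20=26$. So there are points $s\in S$ arbitrarily close to $(\Delta,\eta)$ for which $\alpha_s$ is split by the double plane branched along $\Delta_s+V$.

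For such an $s$, blow up a point of $\Delta_s\cap V$ to obtain $\F_1$. The residue of $\alpha_s$ along the exceptional curve $C_0$ is unramified outside one point, hence trivial. The double cover is not branched along $C_0$. The strict transform of $V$ is a fiber, and that of $\Delta_s$ has class $8C_0+9F$. Theorem~\ref{thm:criterion}, applied to a standard model over $\F_1$, shows that $s$ is unirational.

In the second case the conic bundles are parametrized by pairs: a curve $\Delta$ of degree $10$ with one node, and a double cover of its normalization branched at the two points over the node, \cite[Section 3]{Pr}. Using $\Aut(\P^2)$, I fix the node and its two tangent lines. The curves then vary in an open subset of a linear system of dimension $60$.

Blow up the node, and let $\Delta_1\sim8C_0+10F$ be the strict transform. I may assume that it meets $C_0$ over $t=0$ and $t=\infty$. For general $\Delta$ it is transverse to these two fibers. Let $S_0$ be an irreducible component of the space of pairs with this transversality. It suffices to prove density in $S_0$.

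The base change $t=\tau^2$ gives a double cover $g:\F_2\to\F_1$. The curve
$$\Delta_2=g^{-1}(\Delta_1)\sim8C_0+20F$$
is smooth and connected. The residue of $\alpha$ along $C_0$ is unramified outside $\{0,\infty\}$, so the base change kills it. Hence $g^*\alpha$ is unramified outside $\Delta_2$. Its residue there is nontrivial, because $\Delta_2\to\Delta_1$ has sixteen branch points while the residue of $\alpha$ has two. This defines a morphism
$$S_0\to\PP(\F_2,8C_0+20F)$$
with image of dimension $60$. Each conic bundle in $S_0$ is dominated by its image.

The curves $\Delta_2$ meet $C_0$ only over $\tau=0,\infty$. The connected group $\Aut(\F_2)$ moves this pair of points to any other pair. So the image of $\Aut(\F_2)\times S_0$ has irreducible closure of dimension at least
$$62=11(10-4)-4.$$
By Theorem~\ref{thm:main} ii) the unirational points are dense in this closure. By Remark~\ref{rem:dense} they are dense in $S_0$.
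\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forms}]
The bundle $\Sym^2\E\otimes\O(0,m)$ is globally generated and has $22(m+1)$ independent sections. A general section $M$ has rank at least $2$ everywhere, and $\Delta=\{\det M=0\}$ is a smooth connected curve of bidegree $(8,3m)$. If its double cover is trivial, the 3-fold is rational and there is nothing to prove. Otherwise a dense Zariski open set of forms maps to $\PP(\F_0,\O(8,3m))$.

Let $\End_0\E$ be the bundle of traceless endomorphisms, and consider the complex
$$0\to\textstyle\bigwedge^2\E^\vee\otimes\O(0,-m)\to\End_0\E\to\Sym^2\E\otimes\O(0,m)\to\O(8,3m)\to0.$$
The maps are $J\mapsto MJ$, $Y\mapsto YM+MY^{\mathsf t}$, and the differential of the determinant at $M$. The complex is exact, as one checks on the matrices $\mathrm{diag}(1,1,1)$ and $\mathrm{diag}(1,1,0)$. Its first term has $H^0=H^1=0$, and $h^0(\End_0\E)=8$. So on global sections the differential of the determinant has an $8$-dimensional kernel.

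The image of the space of forms in $\PP(\F_0,\O(8,3m))$ therefore has dimension
$$22(m+1)-8-1=22m+13\geq11\lceil3m/2\rceil-4.$$
Theorem~\ref{thm:main} ii) and Remark~\ref{rem:dense} give the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
The unirational members are dense by Theorem~\ref{thm:main}. Let $T\to\F_e$ be any member. The divisor $4K_{\F_e}+\Delta\sim(b-4e-8)F$ is effective. By Sarkisov's theorem \cite{Sa}, every birational map from $T$ to a standard conic bundle $T'\to W'$ is then compatible with a birational map $\F_e\rat W'$.

The curve $\Delta$ has positive genus, so it is not contracted by this map. It is thus a component of the discriminant $\Delta'$ of $T'$. Let $W''$ be a smooth surface with birational morphisms to $\F_e$ and $W'$, and $\Delta''$ the strict transform of $\Delta$. Since $\Delta$ is smooth, $4K_{W''}+\Delta''$ is still effective. Intersecting it with the pull back of any base point free pencil of rational curves $\Lambda'$ on $W'$ gives $\Lambda'\cdot\Delta'\geq8$. In particular $T$ is not birational to $\F_0\times\P^1$.
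\end{proof}

\begin{remark}\label{rem:limit}
The loci $\Phi(\,\cdot\,,\gamma)=0$ found in Proposition~\ref{pro:density} have codimension $h^0(A)$. This is $3(\lceil b/2\rceil-2e-1)$ on $\F_e$, and $6$ for plane curves of degree $9$. One could try to keep $\Delta$ fixed and move the vertical part of the branch curve instead. However, two more fibers add two parameters and three conditions. For this reason the argument gives a dense set of unirational conic bundles and does not reach the very general one.
\end{remark}

\end{document}
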